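\documentclass[12pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,lmodern}
\usepackage[hidelinks]{hyperref}

\newcommand{\TC}{\mathsf{TC}}
\newcommand{\effv}{\mathsf{effv}}
\newcommand{\effl}{\mathsf{effl}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Effectual Topological Complexity of the Torus:\\ an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the torus with antipodal involution, the effective topological complexity, the effectual topological complexity and the topological complexity of the orbit space are $2$, $3$ and $4$, respectively. We give short proofs of all three equalities and of the general inequalities relating these invariants. An optimal effectual motion planner is obtained from straight segments and four open squares in the plane. The value $4$ for the Klein bottle is obtained from a pigeonhole argument on three lines and a single product in mod $2$ cohomology.
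\end{abstract}

\section{Main results}

Let $X$ be a right $G$-space with orbit map $\pi\colon X\to X/G$, $\pi(x)=[x]$. Write $PX$ for the space of paths in $X$, and $P_2^G(X)$ for the space of triples $(\gamma,g,\delta)\in PX\times G\times PX$ with $\gamma(1)g=\delta(0)$. Consider the maps
\begin{align*}
e_{01}&\colon PX\to X\times X, & \gamma&\mapsto(\gamma(0),\gamma(1)),\\
e_2&\colon P_2^G(X)\to X\times X, & (\gamma,g,\delta)&\mapsto(\gamma(0),\delta(1)),\\
\epsilon&\colon PX\to X\times (X/G), & \gamma&\mapsto(\gamma(0),[\gamma(1)]).
\end{align*}
Their reduced sectional categories are, in order, Farber's topological complexity $\TC(X)$ \cite{F}, the \emph{effective} topological complexity $\TC^G_{\effv}(X)$, and the \emph{effectual} topological complexity $\TC^G_{\effl}(X)$. The last two are defined by Cadavid-Aguilar, Gonz\'alez, Guti\'errez and Ipanaque-Zapata in \cite{CGGI}, the effective one as a variant of an invariant of B\l aszczyk and Kaluba \cite{BK}. This note reproves the two main theorems of \cite{CGGI}.

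\begin{theorem}\label{A}
For a properly discontinuous action of a discrete group $G$ on a Hausdorff space $X$,
\begin{equation}\label{chain}
\TC^G_{\effv}(X)\le\TC^G_{\effl}(X)\le\TC(X/G).
\end{equation}
\end{theorem}

In \cite{CGGI} this is deduced by showing that two squares of path spaces are strict pullbacks. The inequalities only require that local sections can be transported, and Section~\ref{general} does this directly, with the same covering space ingredients. The substance lies in the second theorem.

\begin{theorem}\label{B}
Let $\Z_2$ act antipodally on the $2$-torus $\T$, with orbit space the Klein bottle $\K$. Then
\begin{equation}\label{values}
\TC^{\Z_2}_{\effv}(\T)=2,\qquad \TC^{\Z_2}_{\effl}(\T)=3,\qquad \TC(\K)=4.
\end{equation}
In particular, neither inequality in \eqref{chain} is an equality for this action.
\end{theorem}

Four of the six estimates contained in \eqref{values} are routine, and our treatment of them is not new. (The effective value appears in \cite{CG}, and the cup product giving $\TC^{\Z_2}_{\effl}(\T)\ge3$ is the one used in \cite{CGGI}.) The simplification concerns the other two.

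The first is $\TC^{\Z_2}_{\effl}(\T)\le3$, the main step in \cite{CGGI}. It is proved there by cutting $\T\times\K$ into five pieces adapted to a moving half of the torus, checking continuity on each, merging two of them, and invoking a theorem on ANRs to allow domains that are not open. Balzer and Torres-Giese \cite{BT} use the same half-torus in the sequential setting. In Section~\ref{torus} we give four open domains which share one formula and one verification.

The second is $\TC(\K)\ge4$, which \cite{CGGI} quotes from Cohen and Vandembroucq \cite{CV}. They evaluate a cocycle with local coefficients on a $24$-term cycle in the bar resolution, and detect the result in a module of coinvariants. A shorter proof by Iwase, Sakai and Tsutaya \cite{IST} computes the coboundary of an explicit cochain on a fibrewise projective space. Our argument in Section~\ref{klein} needs only path lifting, a partition of unity and the ring $H^*(\K;\Z_2)$. Remark~\ref{credit} explains what it shares with those two proofs.

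\section{Effective and effectual topological complexity}\label{general}

A map $f\colon E\to B$ has sectional category at most $n$ if $B$ is covered by $n+1$ open sets over each of which $f$ has a homotopy section. As in \cite{CGGI}, an action is \emph{properly discontinuous} if each point has an open neighborhood $W$ with $Wg\cap W=\varnothing$ for all $g\ne e$. Then $\pi$ is a covering projection, so it has the homotopy lifting property for all spaces \cite[Proposition~1.30]{H}. Hence $e_{01}$ and $\epsilon=(1\times\pi)\circ e_{01}$ are fibrations, and their homotopy sections may be replaced by strict ones.

\begin{lemma}\label{deck}
Suppose that $G$ acts properly discontinuously on $X$, and let $f,f'\colon Y\to X$ be continuous maps with $\pi f=\pi f'$. Then the function $g\colon Y\to G$ determined by $f'(y)=f(y)g(y)$ is locally constant.
\end{lemma}

\begin{proof}
Choose $W$ as above around $f(y_0)$. For $y$ near $y_0$ we have $f(y)\in W$ and $f'(y)\in Wg(y_0)$. Thus $Wg(y)$ meets $Wg(y_0)$, and so $g(y)=g(y_0)$.
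\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $s$ be a section of $e_{01}$ over an open set $U\subseteq (X/G)\times(X/G)$. For $(x,z)\in(\pi\times1)^{-1}(U)$, lift the path $s([x],z)$ to a path starting at $x$. By homotopy lifting, this defines a continuous section of $\epsilon$ over $(\pi\times1)^{-1}(U)$.

Now let $s$ be a section of $\epsilon$ over an open set $U\subseteq X\times(X/G)$. For $(x,y)\in(1\times\pi)^{-1}(U)$, put $\gamma=s(x,[y])$, write $y=\gamma(1)g$, and let $c_y$ be the constant path at $y$. By Lemma~\ref{deck}, $(x,y)\mapsto(\gamma,g,c_y)$ is a continuous section of $e_2$ over $(1\times\pi)^{-1}(U)$.

The preimage of an open cover is an open cover, so both inequalities follow.
\end{proof}

All our lower bounds use the following classical fact (cf.~\cite{S}). From here on, cohomology has coefficients in $\Z_2$.

\begin{lemma}\label{cup}
If the open sets $O_1,\dots,O_m$ cover $B$, and $u_i\in H^*(B)$ restricts to zero on $O_i$ for each $i$, then $u_1\cdots u_m=0$. In particular, if $m$ classes in the kernel of $f^*\colon H^*(B)\to H^*(E)$ have nonzero product, then $f\colon E\to B$ has sectional category at least $m$.
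\end{lemma}

\begin{proof}
Each $u_i$ comes from $H^*(B,O_i)$, so the product comes from $H^*(B,B)=0$. A class in $\ker f^*$ vanishes on every set over which $f$ has a homotopy section.
\end{proof}

\section{Torus}\label{torus}

This section establishes the first two equalities in \eqref{values}.

\begin{theorem}\label{T}
$\TC^{\Z_2}_{\effv}(\T)=2$ and $\TC^{\Z_2}_{\effl}(\T)=3$.
\end{theorem}

We use additive coordinates, $\T=\R^2/(2\Z\times\Z)$. On a torus of revolution, the antipodal map advances the angle around the axis by half a turn and negates the other angle. So it is given by $\sigma(r,s)=(r+1,-s)$. Consequently $\K=\R^2/\Pi$, where $\Pi$ is the group of isometries
\[
g_{k,n}(r,s)=\bigl(r+k,\,(-1)^ks+n\bigr),\qquad k,n\in\Z.
\]
Define $\kappa,\lambda,\omega\in H^1(\K)=\operatorname{Hom}(\Pi,\Z_2)$ by
\[
\kappa(g_{k,n})=n,\qquad \lambda(g_{k,n})=n+k,\qquad \omega(g_{k,n})=k\pmod 2,
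\]
so that $\omega=\kappa+\lambda$. The classes $\kappa,\lambda$ are dual to the generators $c=g_{1,1}$, $d=g_{-1,0}$ in the usual presentation $\Pi=\langle c,d\mid c^2d^2\rangle$. Therefore \cite[Example~3.8]{H}
\begin{equation}\label{ring}
\kappa\lambda=0\quad\text{and}\quad\kappa^2=\lambda^2=\mu,
\end{equation}
where $\mu$ is the nonzero element of $H^2(\K)$. The ring $H^*(\T)$ is exterior on the classes $\alpha,\beta$ given by the two coordinates. We have $\pi^*\kappa=\beta$, and $\sigma^*$ is the identity because signs disappear modulo $2$.

\begin{proof}[Proof that $\TC^{\Z_2}_{\effl}(\T)=3$]
Under the equivalence $\T\simeq P\T$, the map $\epsilon$ becomes $x\mapsto(x,[x])$. Thus $\epsilon^*$ kills $\beta\times1+1\times\kappa$. The cube of this class is $\beta\times\mu\neq0$, and Lemma~\ref{cup} gives the lower bound.

For the upper bound, consider the local homeomorphism
\[
\Phi\colon\T\times\R^2\to\T\times\K,\qquad\Phi(x,v)=(x,[x+v]),
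\]
and the four open unit squares
\[
Q=I\times J,\qquad I,J\in\bigl\{(-\tfrac12,\tfrac12),\,(0,1)\bigr\}.
\]
Given $(x,z)\in\T\times\K$, one of the two points over $z$ has the form $x+v$ with $v\in[0,1)^2$. The squares cover $[0,1)^2$, so the four open sets $\Phi(\T\times Q)$ cover $\T\times\K$.

Moreover, $\Phi$ is injective on each $\T\times Q$. Indeed, let $[x+v]=[x+v']$ with $v,v'\in Q$. The first coordinates of $v$ and $v'$ differ by an integer, so they agree. Since $\sigma$ changes the first coordinate of every point of $\T$, it follows that $x+v=x+v'$. Then the second coordinates differ by an integer, so they agree too.

Hence $v\in Q$ is a continuous function of $(x,z)\in\Phi(\T\times Q)$, and the segment
\[
t\longmapsto x+tv,\qquad 0\le t\le1,
\]
defines a section of $\epsilon$ over that set.
\end{proof}

The count $4=2\cdot2$ reflects the fibering of $\K$ by circles over a circle, as in the familiar product estimates for fibrations (see \cite[Section~3]{G}).

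\begin{proof}[Proof that $\TC^{\Z_2}_{\effv}(\T)=2$]
Shrinking paths to constant ones identifies $e_2$, up to homotopy, with the map $\T\sqcup\T\to\T\times\T$ given by $x\mapsto(x,x)$ and $x\mapsto(x,\sigma x)$. As $\sigma^*$ is the identity, $e_2^*$ kills $\alpha\times1+1\times\alpha$ and $\beta\times1+1\times\beta$. Their product is nonzero, which gives the lower bound.

For $j=0,1,2$, the rectangle $R_j=(\frac j3,\frac j3+2)\times(\frac j3,\frac j3+1)$ projects homeomorphically onto an open set $O_j\subset\T$. These sets cover $\T$, since each of the two coordinates of a point excludes at most one $j$. Over $\{(x,y):y-x\in O_j\}$, let $v\in R_j$ represent $y-x$. Then $(t\mapsto x+tv,\,e,\,c_y)$ is a section of $e_2$.
\end{proof}

\section{Klein bottle}\label{klein}

It remains to prove the third equality in \eqref{values}.

\begin{theorem}[Cohen--Vandembroucq]\label{Kthm}
$\TC(\K)=4$.
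\end{theorem}

For $u\in H^*(\K)$, write $u_1=u\times1$ and $u_2=1\times u$. The idea is to exchange three domains of a motion planner for three other open sets, two of which kill classes that are not in the kernel of $e_{01}^*$.

\begin{proposition}\label{exchange}
Suppose that $e_{01}$ has a section over each of the open sets $U_1,U_2,U_3\subseteq\K\times\K$. Then $U=U_1\cup U_2\cup U_3$ is the union of three open sets on which $\kappa_1$, $\lambda_2$ and $\omega_1+\omega_2$ vanish, respectively.
\end{proposition}

We first show how the theorem follows.

\begin{proof}[Proof of Theorem~\ref{Kthm}]
A connected finite polyhedron $X$ satisfies $\TC(X)\le2\dim X$ \cite[Theorem~4]{F}, so $\TC(\K)\le4$. Suppose that $\K\times\K$ is covered by four open sets $U_1,\dots,U_4$ with sections of $e_{01}$. The class $\kappa_1+\kappa_2$ lies in the kernel of $e_{01}^*$, so it vanishes on $U_4$. By Proposition~\ref{exchange} and Lemma~\ref{cup}, its product with $\kappa_1\lambda_2(\omega_1+\omega_2)$ is zero. But \eqref{ring} gives
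\[
\kappa_1\lambda_2(\omega_1+\omega_2)(\kappa_1+\kappa_2)
=(\mu\times\lambda+\kappa\times\mu)(\kappa_1+\kappa_2)
=\mu\times\mu\ne0.\qedhere
\]
\end{proof}

To prove the proposition, put $\Gamma=\Pi\times\Pi$, and write $\widetilde Y$ for the preimage in $\R^2\times\R^2$ of an open set $Y\subseteq\K\times\K$. A class $\chi\in H^1(\K\times\K)=\operatorname{Hom}(\Gamma,\Z_2)$ vanishes on $Y$ if there is a locally constant function $f\colon\widetilde Y\to\Z_2$ with
\begin{equation}\label{trivial}
f(hp)=f(p)+\chi(h)\qquad\text{for all }h\in\Gamma,\ p\in\widetilde Y.
\end{equation}
Indeed, such an $f$ gives a section over $Y$ of the double cover classified by $\chi$.

\begin{proof}[Proof of Proposition~\ref{exchange}]
\emph{Step 1: each section selects a line.}
Let $\Pi$ act on $\R$ by $g_{k,n}\cdot s=(-1)^ks+n$. Then $\Gamma$ acts coordinatewise, by isometries, on an auxiliary Euclidean plane $E$ with coordinates $(\xi,\eta)$. To $g=g_{k,n}$ we associate the line
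\[
L(g)=\{(\xi,\eta):\xi=g\cdot\eta\}.
\]
For even $k$ it has slope $+1$ and equation $\xi-\eta=n$. For odd $k$ it has slope $-1$ and equation $\xi+\eta=n$. An element $h=(a,b)\in\Gamma$ carries $L(g)$ to $L(agb^{-1})$. So $h$ preserves the two slopes if $(\omega_1+\omega_2)(h)=0$, and interchanges them otherwise.

Let $p=(p_1,p_2)\in\widetilde U_i$. The section over $U_i$ provides a path in $\K$ from the image of $p_1$ to the image of $p_2$. Its lift starting at $p_1$ ends at $g(p_2)$ for a unique $g=g_{k,n}\in\Pi$. Put $L_i(p)=L(g)$ and $n_i(p)=n$. By homotopy lifting and Lemma~\ref{deck} (for a left action), these are locally constant in $p$. Replacing $p$ by $(a,b)p$ replaces $g$ by $agb^{-1}$, so
\begin{equation}\label{equivariant}
L_i(hp)=hL_i(p)\qquad\text{for all }h\in\Gamma.
\end{equation}

\smallskip
\emph{Step 2: where one slope outweighs the other.}
Choose a partition of unity $t_1,t_2,t_3$ on $U$ with $\operatorname{supp}t_i\subseteq U_i$, and view the $t_i$ as $\Gamma$-invariant functions on $\widetilde U$. Let $A_\pm(p)$ be the set of indices $i$ for which $t_i(p)>0$ and $L_i(p)$ has slope $\pm1$. Put
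\[
m_\pm(p)=\sum_{i\in A_\pm(p)}t_i(p),\qquad
N_\pm(p)=\sum_{i\in A_\pm(p)}t_i(p)\,n_i(p).
\]
These functions are continuous on $\widetilde U$: near any point and for each $i$, either $t_i$ is identically zero, or $L_i$ is defined and constant. Since $m_++m_-=1$, the open sets
\[
\widetilde W=\{m_+\ne m_-\}\quad\text{and}\quad\widetilde V=\{m_+>0\text{ and }m_->0\}
\]
cover $\widetilde U$. By \eqref{equivariant}, an element $h\in\Gamma$ preserves or interchanges $m_+$ and $m_-$ according as $(\omega_1+\omega_2)(h)$ is $0$ or $1$. So both sets are invariant, and are the preimages of open sets $W,V\subseteq U$. For the same reason, the function on $\widetilde W$ equal to $0$ where $m_+>m_-$, and to $1$ elsewhere, satisfies \eqref{trivial} for $\chi=\omega_1+\omega_2$. Thus $\omega_1+\omega_2$ vanishes on $W$.

\smallskip
\emph{Step 3: where both slopes occur.}
For $p\in\widetilde V$, consider the following function of $z=(\xi,\eta)\in E$:
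\[
\sum_{i\in A_+\cup A_-}t_i\operatorname{dist}(z,L_i)^2
=\frac12\sum_{i\in A_+}t_i(\xi-\eta-n_i)^2+\frac12\sum_{i\in A_-}t_i(\xi+\eta-n_i)^2 .
\]
It attains its minimum at a single point $F(p)=(\xi(p),\eta(p))$, given by
\[
\xi-\eta=N_+/m_+,\qquad\xi+\eta=N_-/m_-.
\]
These formulas show that $F\colon\widetilde V\to E$ is continuous. It is equivariant by \eqref{equivariant}, because $\Gamma$ acts on $E$ by isometries.

The sets $A_+(p)$ and $A_-(p)$ are disjoint nonempty subsets of $\{1,2,3\}$, so \emph{one of them is a singleton}. Hence $\xi(p)-\eta(p)$ or $\xi(p)+\eta(p)$ is an integer. In particular, we cannot have both $\xi(p)\in\frac12+\Z$ and $\eta(p)\in\Z$. So $\widetilde V$ is the union of the invariant open sets
\[
\widetilde{V'}=\{p\in\widetilde V:\xi(p)\notin\tfrac12+\Z\}\quad\text{and}\quad
\widetilde{V''}=\{p\in\widetilde V:\eta(p)\notin\Z\}.
\]
Now $\lfloor-s\rfloor=-\lfloor s\rfloor-1$ whenever $s\notin\Z$. For $\xi\notin\frac12+\Z$ and $\eta\notin\Z$ this gives, modulo $2$,
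\[
\lfloor g_{k,n}\cdot\xi+\tfrac12\rfloor\equiv\lfloor\xi+\tfrac12\rfloor+n,
\qquad
\lfloor g_{k,n}\cdot\eta\rfloor\equiv\lfloor\eta\rfloor+n+k.
\]
Therefore the locally constant function $\lfloor\xi(p)+\frac12\rfloor\bmod2$ on $\widetilde{V'}$ satisfies \eqref{trivial} for $\chi=\kappa_1$. Likewise, $\lfloor\eta(p)\rfloor\bmod2$ on $\widetilde{V''}$ satisfies it for $\chi=\lambda_2$. The required open sets are $V'$, $V''$ and $W$.
\end{proof}

Theorems~\ref{T} and~\ref{Kthm} together prove Theorem~\ref{B}.

\begin{remark}\label{credit}
The group $\Pi$ acts on $\R$ through the infinite dihedral group. That quotient is already central in \cite{CV}, where a fourth power is split into one factor detected by $\kappa_1+\kappa_2$ and three factors detected by the dihedral group. The strategy of finding a class that vanishes on a union of several domains is that of category weight, used for $\K$ in \cite{IST}. In fact, our class $\kappa_1\lambda_2(\omega_1+\omega_2)$ equals $\mu\times\omega+(\kappa_1+\kappa_2)^3$, and a remark in \cite[Section~3]{IST} indicates, by means of a cochain formula, that $\mu\times\omega$ has weight three. Combining local sections with a partition of unity goes back to Schwarz \cite{S}. What is added here is the planar argument for Proposition~\ref{exchange}, which takes the place of the chain-level calculations.
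\end{remark}

\end{document}
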